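\documentclass{elsart}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}
\begin{frontmatter}

\title{Connections between the linear and the escort average energies
for arbitrary deformed exponential distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relation of Wada and Scarfone between the linear and the normalized
$q$-average energies is reconsidered for an arbitrary analytic
distribution function and an arbitrary analytic escort weight.
It is shown that, apart from two trivial cases, the two averages obey a
spectrum-independent differential relation if and only if some derivatives
of the distribution function and of the weight are polynomial multiples of
one and the same $q$-exponential. In all other cases, Kaniadakis'
statistics among them, the two averages and any finite number of their
temperature derivatives can be varied independently.
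The least order of the relation between the two generalized Massieu
potentials is determined exactly for every non-polynomial distribution
function. Tsallis' statistics is the lowest member of an infinite hierarchy.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Generalized thermostatistics replaces the Boltzmann-Gibbs (BG) factor by a
deformed exponential, and it has long had two competing notions of internal
energy. Tsallis' entropy $S_q$ was first maximized with the linear average
$U=\sum_i p_iE_i$ \cite{Tsallis88}, and later with the normalized
$q$-average $U_q=\sum_i p_i^qE_i/\sum_j p_j^q$ \cite{TMP}.

Wada and Scarfone \cite{WS} compared these versions by means of $S_{2-q}$.
Besides matching the probability distribution functions (pdfs), they found
that the two averages, taken on the same pdf, obey
\begin{equation}
 (1-q)\,\beta\,\frac{dU}{d\beta}=U-U_q ,
 \label{WS1}
\end{equation}
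and that the Massieu potentials $\Phi=S_{2-q}-\beta U$ and
$(1+\gamma)/(2-q)$ are connected by
\begin{equation}
 (2-q)\,\Phi=1+\gamma-(1-q)\,\beta U .
 \label{WS2}
\end{equation}
Here $\beta$ and $\gamma$ are the Lagrange multipliers of $U$ and of the
normalization. The energy levels do not appear in these equations, which
therefore hold for every system.

The equivalence of the pdfs has since been extended considerably.
Ferri {\it et al.} \cite{Ferri} treated four versions of Tsallis' statistics,
and Ili\'c {\it et al.} \cite{Ilic} all strongly pseudo-additive entropies,
whose pdfs are again $q$-exponentials.
For a general deformed exponential, Naudts \cite{Naudts} and Amari
{\it et al.} \cite{Amari} developed the Legendre structures of the linear
average and of an escort average.
Hanel {\it et al.} \cite{HTG} showed that another escort constraint, due to
Tsallis and Souza \cite{Souza}, gives the same pdf as a linear constraint
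with a dual entropy.
Korbel {\it et al.} \cite{KHT} connected the Fisher metrics of the linear
and escort descriptions. They also noted that only in Tsallis' case do the
two escorts just mentioned coincide, and that only there are the entropies
of the two descriptions expressible through each other.
Recently Dognini and Tsallis \cite{Dognini} maximized $S_q$ with an escort
of a different index $q'$, and found $q$-exponential pdfs only for
$q'=1,\,q,\,2-q$.

These works connect pdfs, entropies or metrics. Eqs.~\eqref{WS1} and
\eqref{WS2} do something else, since they eliminate the spectrum between two
thermodynamic functions. To our knowledge such relations have been known only
for the $q$-exponential, and it has not been decided whether other statistics
possess them, perhaps with higher derivatives.

This paper has two aims. The first is to find all analytic pdfs and escort
weights for which a relation like Eq.~\eqref{WS1}, of any form and any
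finite order, exists. The second is to find the least order of the
counterpart of Eq.~\eqref{WS2}.
In section 2 we define the problem and construct the relations for an
infinite class of statistics. In section 3 we prove that there are no others.
Section 4 deals with the Massieu potentials, and section 5 contains the
conclusions.

\section{Deformed exponential approach}

Let $f$ be a real analytic map of an open interval $I$ onto $(0,1)$ with
$f'>0$. Let $\Lambda$ be its inverse and $F$ a primitive of $f$.
As in Ref.~\cite{Naudts}, the pdf
\begin{equation}
 p_i=f(x_i),\qquad x_i=-\beta E_i-\gamma,\qquad i=1,\dots,W,
 \label{pdf}
\end{equation}
maximizes the concave entropy $S=\sum_i\{F(\Lambda(p_i))-p_i\Lambda(p_i)\}$
under the linear constraints, because $\partial S/\partial p_i=-\Lambda(p_i)$.
We take $\beta>0$ and $W\ge2$. If $f$ has a cut-off, $W$ counts the
populated levels. Each positive real analytic function $h$ on $I$ defines an
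escort average
\begin{equation}
 U_h\equiv\frac{\sum_i E_i\,h(x_i)}{\sum_i h(x_i)} .
\end{equation}
Thus $U_f=U$, while $U_{f'}$ is Naudts' escort average, which equals $U_q$
for the $q$-exponential. An escort probability proportional to $\chi(p_i)$
corresponds to $h=\chi\circ f$.

We use the variables $\epsilon_i=\beta E_i$. They fill the set
$\mathcal E_W$ of all vectors $(-\Lambda(p_i)-\gamma)_i$, with $p$ a
positive pdf and $\gamma$ real. This set is open and connected, and the
normalization makes $\gamma$ an analytic function on it. Let us write
\begin{equation}
 \partial_i\equiv\frac{\partial}{\partial\epsilon_i},\qquad
 \theta\equiv\beta\frac{d}{d\beta}=\sum_i\epsilon_i\partial_i,\qquad
 [\phi]\equiv\sum_i\phi(x_i).
\end{equation}
The quantities of interest are $\gamma$ and
\begin{equation}
 \Phi\equiv S-\beta U=\gamma+[F],\qquad
 Y_h\equiv\beta U_h=-\gamma-\frac{[xh]}{[h]} .
 \label{defs}
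\end{equation}
From $[f]=1$ we have
\begin{equation}
 \partial_i\gamma=-\frac{f'(x_i)}{[f']},\qquad \partial_i\Phi=-f(x_i),
 \label{grad}
\end{equation}
which give the known Legendre relations $d\Phi/d\beta=-U$ and
$d\gamma/d\beta=-U_{f'}$. With $y\equiv[xf']/[f']$ they also give
\begin{equation}
 \theta\Phi=\gamma+[xf],\qquad \theta\gamma=\gamma+y,\qquad
 \theta[\phi]=[x\phi']-y\,[\phi'] .
 \label{flow}
\end{equation}

Let us now say what is meant by a relation. For two quantities $X$ and $Y$
consider the analytic map
\begin{equation}
 J=(X,\theta X,\dots,\theta^mX,\;Y,\theta Y,\dots,\theta^nY):
 \ \mathcal E_W\to\mathbb R^{m+n+2}.
 \label{jet}
\end{equation}
By Sard's theorem and analyticity there are only two possibilities.
Either $dJ$ has rank less than $m+n+2$ everywhere, and the image of $J$ has
no interior. Or $dJ$ has rank $m+n+2$ on an open dense set, near whose points
the components of $J$ can be varied independently by moving the levels.
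We call $X$ and $Y$ {\it related at order} $(m,n)$ if the first possibility
occurs for infinitely many $W$, and {\it related} if this is so for some
order. For the averages $U$ and $U_h$ we apply this to $Y_f$ and $Y_h$.

The order must not grow with $W$, since $m+n+2>W$ would give a relation for
trivial reasons. Otherwise the notion is very weak. It covers every
spectrum-independent differential equation whose zero set has no interior,
even if it is nonlinear and depends on $\beta$ and $W$.
Eqs.~\eqref{WS1} and \eqref{WS2} have order $(1,0)$.

Next we construct relations. Let $\omega$ denote one of the functions
\begin{equation}
 \omega(x)=e^{\lambda x}\quad(\lambda\ne0),\qquad
 \omega(x)=|x-c|^{\nu}\quad(c\notin I,\ \nu\ne0).
 \label{omega}
\end{equation}
Up to a factor and an affine change of $x$ these are the $q$-exponentials,
with $q=1$ and $q=1-1/\nu$. Let $\mathcal P_s$ be the space of polynomials of
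degree at most $s$. For a finite set $\mathcal G$ of functions, let
$\mathcal M_n(\mathcal G)$ be the linear span of $1$ and of
\begin{equation}
 x^a\phi^{(b)}(x),\qquad 0\le a\le b\le n,\quad\phi\in\mathcal G .
\end{equation}
Both $d/dx$ and $x\,d/dx$ map $\mathcal M_n$ into $\mathcal M_{n+1}$.

Suppose that $\phi^{(t)}\in\mathcal P_s\,\omega$ for all
$\phi\in\mathcal G$, with $t\ge1$. By Leibniz' rule, $d^t/dx^t$ sends
$x^a\phi^{(b)}$ to a combination of the functions
$x^{a-j}(\phi^{(t)})^{(b-j)}$ with $0\le j\le a$. These lie in
$\mathcal P_{s+n}\,\omega$ in the exponential case, and in
$\mathcal P_{s+n}\,\omega/(x-c)^n$ in the power case. The kernel of
$d^t/dx^t$ has dimension $t$, so that
\begin{equation}
 \dim\mathcal M_n(\mathcal G)\le t+s+n+1 .
 \label{dim}
\end{equation}

Now assume that, for some $t$ and one function $\omega$,
\begin{equation}
 f^{(t)}=P\,\omega,\qquad h^{(t)}=\tilde P\,\omega,
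 \qquad P,\ \tilde P\ \text{polynomials},
 \label{class}
\end{equation}
where $\tilde P=0$ is allowed. After raising $t$ and lowering $\nu$ by
integers, Eq.~\eqref{dim} applies to $\mathcal G=\{f,xf,h,xh\}$ with a
suitable $s$. By Eqs.~\eqref{defs} and \eqref{flow}, the $2n+2$ quantities
$\theta^jY_f$ and $\theta^jY_h$ with $j\le n$ are rational functions of
$\gamma$ and of the sums $[\phi]$, where $\phi$ runs over a basis of
$\mathcal M_n(\mathcal G)$. These rational functions do not depend on $W$,
and their denominators are products of the positive sums $[f]$, $[f']$ and
$[h]$. They involve at most $t+s+n+2$ variables. For $n>t+s$ there are more
functions than variables, so they are algebraically dependent.
Hence Eq.~\eqref{class} implies that $U$ and $U_h$ obey a nontrivial
polynomial differential equation, the same for all spectra and all $W$.

There are also two trivial cases. If $f$ is a polynomial, then
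$\dim\mathcal M_n(\{f,xf\})$ is bounded, and $U$ alone obeys a differential
equation. If $h=c_1f+c_0$ with constants $c_0$ and $c_1$, then
$(c_1+c_0W)\,dU_h/d\beta=c_1\,dU/d\beta$.

\section{Connections with the escort average energies}

Let us prove that this list is complete. From now on $f$ is not a polynomial.
The idea is to linearize a relation at the totally degenerate spectrum, where
it becomes a condition on the Taylor coefficients of $f$ and $h$.

We shall also need the power sums $\sigma_r=\sum_i\epsilon_i^r$.
Each of the quantities $X=\Phi,\gamma,Y_h,\sigma_r$ has a gradient of the
form $\partial_iX=g_X(x_i)$. The functions $g_\Phi$ and $g_\gamma$ are given
by Eq.~\eqref{grad}, and
\begin{equation}
 g_{Y_h}(x)=\frac{h(x)+(x+\gamma+Y_h)\,h'(x)}{[h]}
   +\frac{C_h\,f'(x)}{[h][f']},\qquad
 g_{\sigma_r}(x)=r(-x-\gamma)^{r-1},
\end{equation}
where $C_h=\sum_j(\epsilon_j-Y_h)h'(x_j)$. Moreover
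\begin{equation}
 \partial_i\theta^jX=(1+\theta)^j\partial_iX,\qquad
 \theta x_i=x_i+\gamma-\theta\gamma .
 \label{comm}
\end{equation}
Let $J$ be any list of $D$ quantities of the form $\theta^jX$. It follows
that the columns of its Jacobian are
\begin{equation}
 \partial_iJ=G(x_i;\mathbf w).
\end{equation}
Here $\mathbf w$ consists of $\gamma$, $[f']$, the quantities $[h]$, $Y_h$,
$C_h$ for the weights that occur, and finitely many of their
$\theta$-derivatives. The length $K$ of $\mathbf w$ does not depend on $W$.
The function $G$ is analytic in $x\in I$ and continuous in $\mathbf w$.

Suppose that $W\ge K+D$ and that the maximal rank $d_0$ of $dJ$ is less than
$D$. We claim that, for every spectrum, the $D$ components of
$G(\,\cdot\,;\mathbf w)$ are linearly dependent functions on $I$.
Near each point of a dense subset of $\mathcal E_W$, after relabelling the
levels, the first $d_0$ columns are independent and the map
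$\epsilon\mapsto(\mathbf w,x_1,\dots,x_{d_0})$ has constant rank. The level
set of this map through the point has dimension at least $W-K-d_0\ge1$.
Along it the first $d_0$ columns are fixed, and they span all the others.
Thus one unit vector $\ell$ is orthogonal to all columns along the level set.
Since $\gamma$ is fixed there, some $x_i$ sweeps out an interval.
Hence $\ell\cdot G(x;\mathbf w)$ vanishes on an interval, and by analyticity
on $I$. This proves the claim on a dense set, and the compactness of the unit
sphere extends it to all of $\mathcal E_W$.

We apply the claim at $\epsilon=0$. There all $x_i$ equal
$z\equiv\Lambda(1/W)=-\gamma$, and $Y_h$, $C_h$ and all $\theta$-derivatives
vanish. Put $\vartheta_z\equiv(x-z)\,d/dx$. By Eq.~\eqref{comm}, the
components of $G$ are then, up to nonzero factors,
\begin{equation}
\begin{array}{ll}
 (1+\vartheta_z)^jf\quad\text{for }\theta^j\Phi,\qquad&
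 (1+\vartheta_z)^jf'\quad\text{for }\theta^j\gamma,\\
 (1+\vartheta_z)^{j+1}h\quad\text{for }\theta^jY_h,\qquad&
 (x-z)^{r-1}\quad\text{for }\sigma_r .
\end{array}
 \label{zero}
\end{equation}
The operator $\vartheta_z$ multiplies the $k$-th Taylor coefficient at $z$ by
$k$. In particular $1+\vartheta_z$ is injective on analytic functions.

Let $U$ and $U_h$ be related at order $(m,n)$. By Eq.~\eqref{zero}, the
functions $\vartheta_z^jf$ ($j\le m$) and $\vartheta_z^jh$ ($j\le n$) are
linearly dependent for infinitely many $z$. They lie in a fixed
finite-dimensional space, in which their coordinates are polynomials in $z$.
All maximal minors of the coordinate matrix therefore vanish identically, and
there is a linear dependence whose coefficients are polynomials in $z$.
Differentiating it $k$ times at $x=z\in I$, we obtain
\begin{equation}
 A(k,x)\,f^{(k)}(x)+B(k,x)\,h^{(k)}(x)=0,\qquad x\in I,\quad k=0,1,2,\dots
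 \label{key}
\end{equation}
Here $A$ and $B$ are real polynomials, not both zero, with $\deg_kA\le m$ and
$\deg_kB\le n$.

Since $f$ is not a polynomial, $B\ne0$. Thus $h^{(k)}=R(k,x)f^{(k)}$ for large
$k$, where $R=-A/B$. One more differentiation gives
\begin{equation}
 \{R(k+1,x)-R(k,x)\}\,f^{(k+1)}=\frac{\partial R(k,x)}{\partial x}\,f^{(k)} .
\end{equation}
If $R$ does not depend on $k$, it must be a constant $c_1$, and
\begin{equation}
 h=c_1f+Q,\qquad Q\ \text{a polynomial}.
 \label{hQ}
\end{equation}
If it does, then for all large $k$
\begin{equation}
 \rho_k(x)\equiv\frac{f^{(k+1)}(x)}{f^{(k)}(x)}
 \quad\text{is given by one rational function of $k$ and $x$.}
 \label{ratio}
\end{equation}

We first show that Eq.~\eqref{hQ} with a non-constant $Q$ also leads to
Eq.~\eqref{ratio}. With $L=\deg Q+1$ we have
\begin{equation}
 Y_h=\frac{c_1Y_f+\sum_i\epsilon_iQ(-\epsilon_i-\gamma)}
          {c_1+\sum_iQ(-\epsilon_i-\gamma)}
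 \equiv T(Y_f,\gamma,\sigma_1,\dots,\sigma_L),
\end{equation}
and $T_\gamma\equiv\partial T/\partial\gamma
=-\sum_i(\epsilon_i-Y_h)Q'(x_i)/[h]$.
For $W\ge3$ this derivative does not vanish identically. Indeed, take $p_1=p$
and $p_2=\dots=p_W=(1-p)/(W-1)$, and put $\psi=(Q'/h)\circ\Lambda$. Since
$\sum_i(\epsilon_i-Y_h)h(x_i)=0$,
\begin{equation}
 T_\gamma=-\frac{(\epsilon_1-Y_h)\,h(x_1)}{[h]}
  \left\{\psi(p)-\psi\Big(\frac{1-p}{W-1}\Big)\right\},
\end{equation}
where $\epsilon_1\ne Y_h$ unless $p=1/W$. If $T_\gamma$ vanished identically,
$\psi$ would be invariant under a contraction with fixed point $1/W$, hence
constant. Then $h$ would be a multiple of $Q'$, and $c_1f=h-Q$ would be a
nonzero polynomial, which is excluded.

We may take $m=n$, because raising the order preserves a relation. Since
$\theta\sigma_r=r\sigma_r$, the passage from the list
$(\sigma_r,\theta^jY_f,\theta^j\gamma)$ to the list
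$(\sigma_r,\theta^jY_f,\theta^jY_h)$, with $r\le L$ and $j\le n$, is
triangular with Jacobian determinant $T_\gamma^{\,n+1}$. The second list has
deficient rank everywhere. The first therefore has deficient rank on a dense
set, and so everywhere. By Eq.~\eqref{zero}, and because the $(x-z)^{r-1}$
are independent, the functions $\vartheta_z^jf$ ($j\le n+1$) and
$\vartheta_z^jf'$ ($j\le n$) are linearly dependent modulo $\mathcal P_{L-1}$
for infinitely many $z$. Repeating the derivation of Eq.~\eqref{key} modulo
$\mathcal P_{L-1}$, we get $Af^{(k)}+Bf^{(k+1)}=0$ for $k\ge L$, with new
polynomials $A$ and $B\ne0$. This is Eq.~\eqref{ratio}.

It remains to solve Eq.~\eqref{ratio}. Functions with rational ratios of this
kind are the mixed hypergeometric terms of computer algebra \cite{Chen}, and
the study of the zeros of successive derivatives goes back to P\'olya (see
Ref.~\cite{Hagg}). We only need the following count of zeros.
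Let Eq.~\eqref{ratio} hold for $k\ge t$. The $\rho_k$ are nonzero rational
functions whose numerators and denominators have degree at most some fixed
$d$, and
\begin{equation}
 \rho_{k+1}=\rho_k+\rho_k'/\rho_k .
 \label{toda}
\end{equation}
Call a complex pole of $\rho_k$ {\it singular} unless it is simple with a
positive integer residue. The term $\rho_k'/\rho_k$ has only simple poles,
and its residue at $\xi$ is the order $\mathrm{ord}_\xi\,\rho_k$.
Hence the singular poles and their orders are the same for all $k\ge t$.
Let $M$ be the sum of these orders.
At any other point $\xi$ let $e_k(\xi)\ge0$ be the residue of $\rho_k$, which
is the multiplicity of $\xi$ as a zero of $f^{(k)}$. By Eq.~\eqref{toda},
\begin{equation}
 e_{k+1}(\xi)-e_k(\xi)=\mathrm{ord}_\xi\,\rho_k,\qquad
 e_{k+1}(\xi)\le\max\{e_k(\xi),d\}.
\end{equation}
For each $k$ at most $d$ points have $e_k>0$, so $Z_k\equiv\sum_\xi e_k(\xi)$
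is bounded. Let $\delta_k$ be the degree of the numerator of $\rho_k$ minus
that of its denominator. Summing the orders over the plane, we find
\begin{equation}
 Z_{k+1}-Z_k=M+\delta_k .
 \label{count}
\end{equation}
At infinity $\rho_k'/\rho_k=\delta_k/x+O(x^{-2})$, and two cases arise.

If $\delta_t\ge0$, then $\delta_k=\delta_t$ for all $k\ge t$. As $Z_k$ is
bounded, Eq.~\eqref{count} forces $M=\delta_t=0$. Thus $\rho_t=\lambda+P'/P$
with $\lambda\neq0$ and a polynomial $P$.

If $\delta_t<0$, then $\rho_k=\mu_k/x+O(x^{-2})$ with
$\mu_{k+1}=\mu_k+\delta_k\le\mu_k-1$. For large $k$ we have $\mu_k\ne0$, that
is $\delta_k=-1$, and Eq.~\eqref{count} forces $M=1$. Thus
$\rho_t=\nu/(x-c)+P'/P$. The only singular pole $c$ and its residue $\nu$ are
real because $\rho_t$ is real, and $c\notin I$ because $f$ is analytic.

In both cases $f^{(t)}=P\omega$, after a constant is absorbed into $P$.
For large $t$ the quotient $h^{(t)}/\omega=R(t,x)P(x)$ is then rational.
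If it had a pole at a point other than $c$, the order of this pole in
$h^{(k)}/\omega$ would grow with $k$, while $f^{(k)}/\omega$ is regular there.
This is impossible, since $R(k,\cdot)$ has bounded degree. A pole at $c$ is
removed by lowering $\nu$ by an integer. We have arrived at
Eq.~\eqref{class}, and the results of this section and the previous one
combine as follows.

{\bf Result I.} {\it Let $f$ not be a polynomial, and let $h$ not be of the
form $c_1f+c_0$. The averages $U$ and $U_h$ are related if and only if
Eq.~\eqref{class} holds. They then obey a polynomial differential equation
common to all spectra. Otherwise, for every $n$ and all sufficiently large
$W$, the two averages and their first $n$ derivatives with respect to $\beta$
can be varied independently near each spectrum of an open dense set.}

Let us draw two consequences. Suppose that $f$ extends analytically to the
whole real line and vanishes at $-\infty$. The power case of
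Eq.~\eqref{class} is then impossible, because it is singular at $x=c$, and
the exponential case requires $f$ to be a polynomial times $e^{\lambda x}$.
This excludes the Fermi-Dirac function $1/(1+e^{-x})$. It also excludes the
two-parameter entropies $-\sum_ip_i(p_i^a-p_i^{-b})/(a+b)$ with $a>0$ and
$0<b<1$ \cite{KLS}. For them $\Lambda$ maps $(0,\infty)$ analytically onto
the real line with $\Lambda'>0$, and $f$ has a power-law tail. Kaniadakis'
entropy \cite{Kaniadakis} is the case $a=b$. In these statistics no
nontrivial escort average is related to $U$ at any order.

Take next Tsallis' pdf, with $q\ne1$ and $1/(1-q)$ not a positive integer,
and the escort $p_i^{q'}$. Then $f\propto|x-c|^\nu$ and
$h\propto|x-c|^{q'\nu}$ with $\nu=1/(1-q)$. Eq.~\eqref{class} holds when the
two exponents differ by an integer or $h$ is a polynomial, and only then.
The averages are therefore related exactly for
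\begin{equation}
 q'=1+j(q-1),\quad j\in\mathbb Z,\qquad\text{or}\qquad
 q'=j(1-q),\quad j=0,1,2,\dots
\end{equation}
Eq.~\eqref{WS1} is the member $j=1$ of the first sequence. Its members with
$j\ge0$ were met in Ref.~\cite{TPA} in connection with the moment problem.

\section{Generalized Massieu potentials and the order of their relation}

We now turn to the potentials $\Phi$ and $\gamma$, which generate $U$ and
$U_{f'}$. Suppose that they are related at order $(m,n)$. The first line of
Eq.~\eqref{zero} leads to Eq.~\eqref{key} with $h=f'$, that is
\begin{equation}
 A(k,x)f^{(k)}+B(k,x)f^{(k+1)}=0\quad(k\ge0),\qquad
 \deg_kA\le m,\quad\deg_kB\le n .
 \label{key2}
\end{equation}
Hence Eq.~\eqref{ratio} holds, and some derivative of $f$ equals $P\omega$.
Further differentiation removes any non-negative integer powers of $x-c$.
In the variable $u=\lambda x$ or $u=|x-c|$, some derivative therefore has one
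of the forms
\begin{equation}
\begin{array}{lll}
 \text{(E)}\quad& f^{(t)}=P(u)\,e^{u},& \deg P=s,\\
 \text{(P)}\quad& f^{(t)}=\sum_{r=0}^s a_r\,u^{\mu-r},\qquad&
   a_0a_s\ne0,\quad\mu\notin\{0,1,2,\dots\}.
\end{array}
 \label{normal}
\end{equation}
Differentiation preserves each form and the number $s$. We choose the least
possible $t$ and define
\begin{equation}
 N\equiv t+s .
\end{equation}

Let us first bound $m$ and $n$ from below. We use derivatives with respect to
$u$, which only rescales $B$, and we regard $A$ and $B$ as polynomials in
$l=k-t$ and $u$. With $\mu^{\underline r}=\mu(\mu-1)\cdots(\mu-r+1)$, define
\begin{equation}
\begin{array}{lll}
 \text{(E)}\quad& g_l=\Pi(l,u)\,e^u,&
   \Pi=\sum_{r=0}^s\binom lr P^{(r)}(u),\\[1mm]
 \text{(P)}\quad& g_l=\Pi(l,u)\,u^{\mu-l-s},\qquad&
   \Pi=\sum_{r=0}^s a_r\,
   \dfrac{(\mu-l)^{\underline r}}{\mu^{\underline r}}\,u^{s-r}.
\end{array}
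\end{equation}
Then $g_0=f^{(t)}$, and $g_l'=g_{l+1}$ in case (E), while
$g_l'=(\mu-l)g_{l+1}$ in case (P). Thus $f^{(t+l)}$ is a nonzero multiple of
$g_l$ for $l\ge0$. For every integer $l$ we have $g_l'/g_l=\Xi/(v\Pi)$, where
\begin{equation}
\begin{array}{lll}
 \text{(E)}\quad& v=1,\quad\Xi=\Pi+\partial_u\Pi,& \deg_l\Xi=s,\\
 \text{(P)}\quad& v=u,\quad\Xi=(\mu-l-s)\Pi+u\,\partial_u\Pi,\qquad&
   \deg_l\Xi=s+1 .
\end{array}
\end{equation}
The polynomial $\Pi$ has degree $s$ in each variable, and both of its leading
coefficients are nonzero constants. Each non-constant factor of $\Pi$
therefore involves both variables and has constant leading coefficients.

We claim that $\Pi$ and $\Xi$ are coprime. A common irreducible factor would
divide $\partial_u\Pi$, and so would be a repeated factor of $\Pi$.
In case (P) this is impossible, because
$\Pi(l,0)\propto(\mu-l)^{\underline s}$ has simple zeros.
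In case (E) we write
$\Pi(l,u-l)=\exp\{l\,(\ln(1+\partial_u)-\partial_u)\}P(u)$, which gives
\begin{equation}
 \lim_{l\to\infty}l^{-s/2}\,\Pi(l,\sqrt l\,w-l)\ \propto\
 e^{-\partial_w^2/2}\,w^s .
\end{equation}
This is the Hermite polynomial of degree $s$, whose zeros are simple.
So $\Pi(l,\cdot)$ has simple zeros for large $l$, and again there is no
repeated factor.

For $l\ge0$, Eq.~\eqref{key2} reads $vA\,\Pi+B\,\Xi=0$, which is then an
identity of polynomials. By coprimality there is a polynomial $C\ne0$ with
\begin{equation}
 B=C\,\Pi,\qquad vA=-C\,\Xi .
\end{equation}
For $0\le k<t$, that is for $l=-t,\dots,-1$, Eq.~\eqref{key2} becomes
\begin{equation}
 C(l,u)\,\{v\,\Pi\,f^{(k+1)}-\Xi\,f^{(k)}\}=0 .
\end{equation}
If $C(l,\cdot)$ were not zero, $f^{(k)}$ would be a multiple of $g_l$.
In case (E) this contradicts the minimality of $t$. In case (P), $f^{(t)}$
would be a multiple of $(\mu-l)(\mu-l-1)\cdots(\mu+1)\,g_0$, so this product
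could not vanish. Then $\mu-l\notin\{0,1,2,\dots\}$ and $f^{(k)}$ has the
form (P), which is the same contradiction. Hence $C$ vanishes identically at
$t$ values of $l$, and $\deg_lC\ge t$. We conclude that
\begin{equation}
 \text{(E)}\quad m\ge N,\ \ n\ge N;\qquad\qquad
 \text{(P)}\quad m\ge N+1,\ \ n\ge N .
 \label{order}
\end{equation}

Next we show that these bounds are attained whenever $f$ satisfies
Eq.~\eqref{normal}. By Eqs.~\eqref{defs} and \eqref{flow}, $\theta^j\Phi$ is a
rational function of $\gamma$ and of sums $[\phi]$ with
$\phi\in\mathcal M_j(\{F\})$. The same holds for $\theta^j\gamma$ with
$\phi\in\mathcal M_j(\{f\})\subset\mathcal M_{j+1}(\{F\})$.
We apply Eq.~\eqref{dim} with $t+1$ in place of $t$. Two of the sums, $[1]=W$
and $[f]=1$, do not depend on the spectrum.

In case (E) we have $\dim\mathcal M_N(\{F,f\})\le2N+2$. The $2N+2$ quantities
of order $(N,N)$ thus depend on at most $2N+1$ variables, $\gamma$ included.
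In case (P) we have $\dim\mathcal M_{N+1}(\{F\})\le2N+3$. The $2N+3$
quantities of order $(N+1,N)$ thus depend on at most $2N+2$ variables.
In both cases they obey, for each $W$, a nontrivial polynomial equation.
This completes the proof of the following statement.

{\bf Result II.} {\it Let $f$ not be a polynomial. The potentials $\Phi$ and
$\gamma$ are related if and only if some derivative of $f$ has one of the
forms in Eq.~\eqref{normal}. They are then related at order $(m,n)$ if and
only if Eq.~\eqref{order} holds.}

The value $N=0$ means that $f$ itself is an exponential or a power.
It gives BG statistics, with order $(0,0)$, and Tsallis' statistics, with the
order $(1,0)$ of Eq.~\eqref{WS2}. The lower bound used only
Eq.~\eqref{key2}, which also follows from a relation of order $(m,n)$ between
$U$ and $U_{f'}$. Taking $n=0$, we obtain a characterization:
{\it among non-polynomial $f$, only for the BG and Tsallis pdfs is the escort
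average $U_{f'}$ a spectrum-independent function of $\beta$, $U$ and finitely
many derivatives of $U$.}

Every $N$ occurs, for example for a sum of $N+1$ consecutive negative powers
of $u=-x$ with positive coefficients. Let us write out the first new member,
\begin{equation}
 f=a\,u^{-\alpha}+b\,u^{-\alpha-1},\qquad
 F=\frac{a\,u^{1-\alpha}}{\alpha-1}+\frac{b\,u^{-\alpha}}{\alpha},
 \qquad a,b>0,\ \alpha>1 .
\end{equation}
From $[uf]=\gamma+\beta U$ and $[F]=\Phi-\gamma$ we obtain
\begin{equation}
 \Delta\equiv\alpha\gamma-(\alpha-1)\Phi+\beta U
 =\frac b\alpha\,[u^{-\alpha}] .
\end{equation}
We differentiate this with $\theta u_i=u_i-\gamma-\beta U_{f'}$ and use the
normalization $b\,[u^{-\alpha-1}]=1-a\,[u^{-\alpha}]$. The result is
\begin{equation}
 \beta\frac{d\Delta}{d\beta}+\alpha\Delta
 =(\gamma+\beta U_{f'})\Big(1-\frac{\alpha a}{b}\,\Delta\Big).
 \label{example}
\end{equation}
This relation holds for every spectrum. Its order is $(2,1)$, and by Result II
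neither index can be lowered. For $b=0$ one has $\Delta=0$ instead, and the
derivative of this equation is Eq.~\eqref{WS1} with $q=1+1/\alpha$.

\section{Conclusions}

We have determined how far the Wada-Scarfone relation between the linear and
the escort average energies extends. Apart from two trivial cases, it persists
exactly when some derivatives of the pdf and of the escort weight are
polynomial multiples of a common $q$-exponential. These statistics form a
hierarchy, in which the integer $N$ fixes the least order of the relation
between the two Massieu potentials, and Tsallis' statistics is the level
$N=0$. For any other analytic statistics, the equivalence of the pdfs in the
linear and escort formalisms does not imply a differential relation between
the two averages.

Our results concern analytic $f$ and $h$ and relations involving finitely many
derivatives at one temperature. They do not exclude nonlocal relations, such
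as $U_h(\beta)=U(q'\beta)$ for $f=e^x$ and $h=e^{q'x}$. For polynomial $f$ we
have not determined the least order.

\end{document}
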